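\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\defn#1{\textit{\textbf{\boldmath #1}}}
\DeclareMathOperator{\ac}{ac}

\title{The Flip Diameter of Non-crossing Spanning Trees\\ in Convex Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \defn{flip} exchanges one edge of a non-crossing spanning tree so that the tree stays
non-crossing. For $n$ points in convex position, the largest number of flips needed
between two such trees was known to lie between $(\frac{11}{7}-o(1))n$ and $\frac53n-3$.

We show that it is $(\frac85-o(1))n$. Any two trees are at most $\frac85(n-1)$ flips
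apart, and the constant $\frac85$ cannot be lowered. The lower bound is also the best
known for points in general position. Both proofs use the \defn{conflict graphs} of
Bjerkevik, Kleist, Ueckerdt and Vogtenhuber. We prove that every conflict graph has an
acyclic set containing at least $\frac25$ of its vertices, and that this fraction is optimal.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Given $n$ points in the plane, no three on a line, a \defn{non-crossing spanning tree}
connects them by $n-1$ straight segments that meet only at shared endpoints.
Two such trees differ by a \defn{flip} if they have all but one of their edges in common.
The trees and the flips between them form the \defn{reconfiguration graph}, and the
question addressed here is how large its diameter is. All sets of $n$ points in convex
position have the same reconfiguration graph. We write $\Delta_n$ for its diameter.

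Aichholzer et al.~\cite{source} proved $\Delta_n\le 2n-\Omega(\log n)$ and asked where
between $1.5n$ and $2n$ the leading term lies. After several improvements, the best
bounds were $(\frac{11}{7}-o(1))n\le\Delta_n\le\frac53n-3$~\cite{BDKUV,BKUV}.
We determine the leading term.

\begin{theorem}
\label{thm:main}
For every $n$ we have $\Delta_n\le\frac85(n-1)$. For every $\varepsilon>0$ there is a
constant $c$ such that $\Delta_n\ge(\frac85-\varepsilon)n-c$ for all $n$.
Hence $\Delta_n/n\to\frac85$.
\end{theorem}

Bjerkevik, Kleist, Ueckerdt and Vogtenhuber~\cite{BKUV} reduced the problem to finding
large acyclic sets in a directed conflict graph. In Section~\ref{sec:hinges} we
describe these graphs by red and blue chords of a circle. Our two results about them
are as follows.

{\bf (1)} Every conflict graph has ten acyclic sets that together cover each vertex four
times. We split the circle recursively into intervals and give each interval a label of
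four decimal digits. Each digit directs all the chords, and thereby selects an acyclic
set. See Section~\ref{sec:upper}.

{\bf (2)} For every $p>\frac25$, some conflict graph has no acyclic set containing a
fraction $p$ of its vertices. We consider a random acyclic set that contains every vertex
with probability at least $p$. Each round of a recursive construction raises a certain
probability by almost $5p-2$, and after enough rounds this is impossible.
See Section~\ref{sec:lower}.

\subsection{Background and Related Results}

For points in general position, Avis and Fukuda~\cite{AF} showed that $2n-4$ flips always
suffice, and this is still the best upper bound. Hernando et al.~\cite{Hernando} gave
trees in convex position that need $\lfloor1.5n\rfloor-5$ flips.

The first improvement for convex position was the bound $2d-\Omega(\log d)$ of Aichholzer
et al.~\cite{source}, where $d$ counts the edges of one tree that are missing from the
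other. Bousquet, Gledel, Narboni and Pierron~\cite{BGNP} obtained $2n-\Omega(\sqrt n)$.
Bousquet, De Meyer, Pierron and Wesolek~\cite{BDPW} obtained $1.96d$ and gave pairs of
trees that need about $\frac53d$ flips. Their examples show that $n$ cannot be replaced
by $d$ in Theorem~\ref{thm:main}.

The work closest to ours is that of Bjerkevik et al.~\cite{BKUV}. They introduced conflict
graphs, proved Theorem~\ref{thm:BKUV} below, and deduced that $\Delta_n/n$ has a limit.
They showed that the limit is at most $\frac53$ by partitioning every conflict graph into
three acyclic sets, and at least $\frac{14}9$ by an example with nine vertices. Bjerkevik,
Dorfer, Kleist, Ueckerdt and Vogtenhuber~\cite{BDKUV} raised the lower bound to
$\frac{11}7$ by an iterated construction, and proved that computing the flip distance is
NP-hard. Like~\cite{BDKUV}, we obtain our lower bound from the cycles of length two in a
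recursively built conflict graph.

Two ideas come from outside this area. The decomposition in Section~\ref{sec:pockets} is
a form of the breadth-first layering that Gy\'arf\'as~\cite{Gyarfas} used to color circle
graphs, and is analogous to the window partition of a polygon~\cite{Suri}. The ports in
Section~\ref{sec:lower} play a role like that of the probes in constructions of Burling
graphs~\cite{Burling}.

\subsection{Definitions and Terminology}

Number the points $1,\dots,n$ around the convex hull. We place them on a line in this
order and regard each edge as a closed interval. Two edges \defn{cross} if their endpoints
are distinct and alternate. The \defn{gaps} are the intervals $g_i=[i,i+1]$ for
$1\le i<n$. An edge \defn{covers} the edges and gaps that it contains.

Given a set of pairwise non-crossing edges, assign to each gap the shortest edge that
covers it. The set is a spanning tree if and only if this assignment is a bijection from
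the gaps to the edges~\cite[Lemma 3.1]{BKUV}. An edge is \defn{near} if it shares exactly
one endpoint with its gap.

Let $T_I$ and $T_F$ be the initial and final trees, and let $e_i\in T_I$ and $e'_i\in T_F$
be the edges assigned to $g_i$. The vertices of the \defn{conflict graph} $H=H(T_I,T_F)$
are the gaps $g_i$ for which $e_i$ and $e'_i$ are distinct and both near. For $i\ne j$
there is an arc $g_i\to g_j$ if
\begin{enumerate}[label=(\arabic*),nosep]
\item $e_i$ crosses $e'_j$; or
\item $e'_j$ covers $e_i$, and $e_i$ covers $g_j$; or
\item $e_i$ covers $e'_j$, and $e'_j$ covers $g_i$.
\end{enumerate}
A vertex set is \defn{acyclic} if it induces no directed cycle, where cycles of length two
count. Let $\ac(H)$ be the largest size of an acyclic set.

\begin{theorem}[{\cite[Theorem 2.1]{BKUV}}]
\label{thm:BKUV}
Let $T_I$ and $T_F$ be non-crossing spanning trees on $n$ points in convex position, with
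conflict graph $H$. If $V(H)$ is empty, their flip distance is at most $\frac32(n-1)$.
Otherwise, let $\alpha=\ac(H)/|V(H)|$. Then
\begin{enumerate}[label=(\roman*),nosep]
\item their flip distance is at most $\max\{\frac32,\,2-\alpha\}\,(n-1)$; and
\item there is a constant $c$, depending only on the two trees, such that
$\Delta_N\ge(2-\alpha)N-c$ for all $N\ge1$.
\end{enumerate}
\end{theorem}

\section{From trees to hinges}
\label{sec:hinges}

In this section we replace the three kinds of conflict by a single kind.

A \defn{hinge} consists of a red chord and a blue chord of a circle with one common
endpoint, the \defn{apex}. The other two endpoints are the red and blue \defn{tips}.
A \defn{hinge system} is a finite set of hinges in which all apexes and tips are distinct
and no two chords of the same color cross. We view it as a directed graph, with an arc
$u\to v$ for $u\ne v$ whenever the red chord of $u$ crosses the blue chord of $v$. Only
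the cyclic order of the points matters, so we may cut the circle open and work on a line.

\begin{lemma}
\label{lem:translate}
(a) Every conflict graph is a spanning subgraph of a hinge system.
(b) Every non-empty hinge system is a spanning subgraph of a conflict graph.
\end{lemma}

\begin{proof}
(a) For each vertex $g_i$ of $H$, place an apex at $i+\frac12$. The gap $g_i$ lies at one
end of $e_i$. Move that end inward to the apex, and call the result the red chord.
Obtain the blue chord from $e'_i$ in the same way.

Red chords do not cross. This is clear if $e_i$ and $e_j$ have disjoint interiors. If
$e_i$ covers $e_j$, then the shorter edge $e_j$ does not cover $g_i$, so it lies within
the red chord of $g_i$. The same holds for blue chords.

Now consider an arc $g_i\to g_j$. In case (1), the four endpoints are distinct integers
and each moves inward by at most $\frac12$. They still alternate unless two of them move to
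the same point, which would mean $i=j$. In case (2), assume by symmetry that $g_j$ is at
the left end of $e'_j=[j,l]$. Then $e_i=[j,k]$ with $k\le l$. Since $i\ne j$, the gap $g_i$
is at the right end of $e_i$, and $k\ge j+2$. So the red chord $[j,k-\frac12]$ crosses the
blue chord $[j+\frac12,l]$. Case (3) is case (2) with the trees exchanged.

Finally, move coinciding tips slightly apart, ordering those of each color so that their
chords do not cross. This destroys no crossing.

(b) Cut the circle open. Keep each tip as a point, and replace each apex by two
consecutive points, which bound the gap of that hinge. For each hinge, put into $T_I$ the
edge from its red tip to the farther endpoint of its gap, and do the same for $T_F$ with
the blue tip. Put every other gap into both $T_I$ and $T_F$ as an edge of length one.

Both edge sets are non-crossing. Let $e$ be the edge made for the gap $g$ of a hinge. Any
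other edge of the same set that covers $g$ has an endpoint of $e$ in its interior, and
hence covers $e$. So every gap is assigned the edge made for it, and both sets are
spanning trees. The vertices of $H(T_I,T_F)$ are exactly the gaps of the hinges, and every
arc between hinges gives an arc of kind (1).
\end{proof}

A hinge is \defn{positive} if its blue tip, apex and red tip appear clockwise in this
order, and \defn{negative} otherwise. The two kinds can be treated separately.

\begin{lemma}
\label{lem:sign}
In a hinge system, the union of an acyclic set of positive hinges and an acyclic set of
negative hinges is acyclic.
\end{lemma}

\begin{proof}
Suppose not, and let $u_1\to\dots\to u_m\to u_1$ be a shortest cycle in the union. Draw a
closed curve that goes, for each $i$, from the apex of $u_i$ along its red chord to the
blue chord of $u_{i+1}$, and along that chord to the apex of $u_{i+1}$. The red chord of
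$u_i$ meets no blue chord of the cycle other than those of $u_i$ and $u_{i+1}$, since
otherwise there would be a shorter cycle. Chords of one color are disjoint, so the curve
is a simple polygon. Each apex lies on the circle and is therefore a convex corner, so
the curve turns the same way at all apexes. It arrives at an apex from the direction of
the blue tip and leaves toward the red tip. Thus all the $u_i$ have the same sign, a
contradiction.
\end{proof}

\section{The Upper Bound}
\label{sec:upper}

In this section we prove the following.

\begin{theorem}
\label{thm:upper}
Every hinge system has acyclic sets $S_0,\dots,S_9$ such that each hinge belongs to
exactly four of them.
\end{theorem}

By Lemma~\ref{lem:translate}(a), it follows that $\ac(H)\ge\frac25|V(H)|$ for every
conflict graph $H$. Theorem~\ref{thm:BKUV}(i) then gives the upper bound of
Theorem~\ref{thm:main}.

We start with three simplifications. First, by Lemma~\ref{lem:sign} and reflection, we may
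assume that all hinges are positive. Second, we split each apex into two adjacent points,
one for each chord, in the order that makes the two chords cross. We call these points the
\defn{apex ends} of the chords, and the new crossing the \defn{own crossing} of the hinge.
No other crossing changes. Third, we assume that the graph whose vertices are the chords
and whose edges are the crossings is connected. This loses nothing, because there are no
arcs between hinges in different components.

\subsection{Decomposing into pockets}
\label{sec:pockets}

Cut the circle just before a tip, and lay it on a line with clockwise running from left
to right. We define a rooted tree of open intervals, called \defn{pockets}, each colored
red or blue. An \defn{exit} of a pocket is a chord with exactly one endpoint in it, and
that endpoint is a \defn{post} of the pocket. We maintain that all exits of a pocket have
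the color of the pocket.

The root is the whole line. It has no exits, but we give it one dummy post just after the
first endpoint. Its color is opposite to that of the chord with this endpoint. If a pocket
$I$ has posts, they cut it into open intervals. These are the \defn{children} of $I$, and
they get the color opposite to that of $I$.

A \defn{bridge} of $I$ is a chord whose endpoints lie in two different children of $I$.
The exits of the children are exactly the bridges of $I$. Their color is as required: the
only bridge of the root is the first chord, and a bridge of any other pocket $I$ passes
over a post and so crosses an exit of $I$.

By connectivity, every pocket that contains an endpoint has a post. So the decomposition
ends with pockets that contain no endpoints, and each chord is a bridge of exactly one
pocket, namely the smallest one that contains both its endpoints.

We read red pockets from left to right and blue pockets from right to left. The words
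``earlier'', ``later'', ``precede'' and ``follow'', applied to the posts, children or
points of a pocket, refer to its reading direction. An exit of a pocket $J$ leads to a
sibling of $J$. It is a \defn{forward} exit if this sibling is later than $J$ in their
parent, and a \defn{backward} exit otherwise. We use the same two words for its post in $J$.

\begin{lemma}
\label{lem:pockets}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item If two chords cross, then one is an exit and the other a bridge of a common pocket.
We call this pocket the \defn{home} of the crossing.
\item Let $J$ be the home of the own crossing of a hinge, with exit $e$ and bridge $f$.
The post of $e$ in $J$ is its apex end. The tip of $f$ precedes this post and the apex end
of $f$ follows it.
\item In every pocket, the forward posts precede the backward posts.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the chords be a bridge $e$ of $I$ and a bridge $f$ of $I'$. The two pockets
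intersect and have different colors. So, by symmetry, $I'$ is contained in a child $J$ of
$I$. One endpoint of $e$ lies between the endpoints of $f$, and hence in $I'$. This
endpoint is a post of $J$, and no proper descendant of $J$ contains a post of $J$. Thus
$I'=J$.

(b) The two apex ends are adjacent, so no post lies between them. This includes the dummy
post, which is next to the first tip. Hence the apex end of $e$ is not in a sibling of
$J$, so it is in $J$, and the tip of $e$ is outside $J$. The hinge is positive. So the tip
of $f$ is to the left of the apex if $e$ is red, and to the right of it if $e$ is blue.
In both cases it precedes the post. Since $f$ crosses $e$, its apex end follows the post.

(c) In the reading direction of the parent, the backward posts come first, because
otherwise a forward exit and a backward exit would cross. The pocket itself is read in the
opposite direction.
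\end{proof}

\subsection{Acyclic sets from directed chords}

Suppose that every chord is given a direction. The directions are \defn{uniform} if, for
every pocket, either all its forward exits point out of it or all of them point into it.
A hinge is \defn{selected} if both its chords point from the apex end to the tip.

\begin{lemma}
\label{lem:acyclic}
If the directions are uniform, then the selected hinges form an acyclic set.
\end{lemma}

\begin{proof}
Suppose that $u_1\to\dots\to u_m\to u_1$ is a cycle of selected hinges. It defines a closed
walk through $2m$ crossings. For each $i$, the walk goes from the own crossing of $u_i$
along its red chord to the blue chord of $u_{i+1}$, and along that chord to the own
crossing of $u_{i+1}$. On each chord, the own crossing is the crossing nearest the apex
end. Hence
\begin{equation}
\label{eq:walk}
\text{the walk follows red chords in their direction and blue chords against it.}
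\end{equation}

Let $I$ be the smallest pocket that contains the homes of all $2m$ crossings. We give each
of these crossings a \defn{position} in $I$. If its home is $I$, its position is the post
of its exit. Otherwise its position is the child of $I$ that contains its home. Positions
are ordered by the reading direction of $I$.

Consider a step of the walk along a chord $f$, and let $f$ be a bridge of $K$. By
Lemma~\ref{lem:pockets}(a), the home of a crossing on $f$ is $K$ or one of the two
children of $K$ joined by $f$. If $K$ is a proper descendant of $I$, the step does not
change the position. If $K$ is not contained in $I$, then $f$ is an exit of $I$ and both
crossings have home $I$, so again the position does not change. Thus the position changes
only along bridges of $I$. The chords crossing such a bridge are pairwise disjoint, so they
meet it in the order of their endpoints between its two ends. Hence positions vary
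monotonically along a bridge of $I$, from the child at one end to the child at the other.

Now consider the earliest position visited by the walk.

Suppose first that it is a post $x$, belonging to an exit $e$ of $I$. Then $e$ is a chord
of some $u_i$. The own crossing of $u_i$ is on the walk and lies on $e$, so its home is $I$
and its position is $x$. By Lemma~\ref{lem:pockets}(b), the other chord $f$ of $u_i$ is a
bridge of $I$ whose tip precedes $x$. The second crossing of the walk on $f$ is nearer this
tip and does not lie on $e$. So its position precedes $x$, a contradiction.

Suppose next that it is a child $P$. By the minimality of $I$, the walk also visits other
positions. So it arrives at $P$ from a later position along one bridge of $I$, and leaves
$P$ for a later position along another. Both bridges are forward exits of $P$, and they
have the same color. By~\eqref{eq:walk}, one of them points into $P$ and the other points
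out of $P$. This contradicts uniformity.
\end{proof}

\subsection{Labeling the pockets}

We now choose ten uniform ways to direct the chords. Every pocket $J$ other than the root
gets a \defn{label} $\lambda(J)$, which is a set of four digits from $\{0,\dots,9\}$,
written as a string. Let $N(J)$ be the set of earlier siblings of $J$ that are joined to
$J$ by a chord. We maintain the following invariant.
\begin{quote}
$(\ast)$\quad Some permutation of the digits maps $\lambda(J)$ to $0123$, and maps
$\lambda(P)$ to one of $0145$, $2345$, $0467$ for every $P\in N(J)$.
\end{quote}

\paragraph*{Algorithm.}
Label the earlier child of the root $0145$ and the later child $0123$. Both satisfy
$(\ast)$.

Now let $J$ be a labeled pocket that has children. We describe their labels after renaming
the digits by the permutation in $(\ast)$. The labels are taken from
\[
F_1=4568,\qquad F_2=4579,\qquad F_3=6789,\qquad R_1=0248,\qquad R_2=0256 .
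\]
A child of $J$ is a \defn{front} child if it precedes some forward post of $J$, and a
\defn{rear} child otherwise. Let $G$ be the graph on the children in which two children
are adjacent if a bridge joins them. Bridges do not cross, so $G$ is outerplanar, with its
vertices in reading order. The front children form an initial segment of this order. So
merging all front children into one vertex, or all rear children into one vertex, leaves
an outerplanar and hence 3-colorable graph. We discard loops, and merging an empty set adds
an isolated vertex.
\begin{enumerate}
\item Merge the rear children. Properly color the resulting graph with $F_1,F_2,F_3$ so
that the merged vertex gets $F_3$. This labels the front children.
\item Starting again from $G$, merge the front children. Properly color the resulting
graph with $R_1,R_2,F_1$ so that the merged vertex gets $F_1$. This labels the rear
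children.
\end{enumerate}
Thus a front child with a rear neighbor has label $F_1$ or $F_2$, and a rear child with a
front neighbor has label $R_1$ or $R_2$.

\paragraph*{Correctness.}
We check $(\ast)$ for each child $Q$ of $J$. Call three labels a \defn{triad} if every two
share exactly two digits and no digit is in all three. Any triad, in any order, is mapped
to $(0123,0145,2345)$ by some permutation. Both $(F_1,F_2,F_3)$ and $(F_1,R_1,R_2)$ are
triads.

If $Q$ is a front child, then $N(Q)$ consists of front children, and the first triad gives
$(\ast)$. If $Q$ is a rear child with label $F_1$, then $N(Q)$ consists of rear children,
and the second triad gives $(\ast)$. If $Q$ has label $R_1$ or $R_2$, then the labels in
$N(Q)$ are among $F_1$, $F_2$ and the other one of $R_1,R_2$. In these two cases the
inverses of the following permutations give $(\ast)$.
\begin{center}
\begin{tabular}{c||c|ccc}
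images of $0,1,\dots,9$ & $0123$ & $0145$ & $2345$ & $0467$\\ \hline
$4,8,0,2,5,6,7,9,1,3$ & $R_1$ & $F_1$ & $R_2$ & $F_2$\\
$5,6,0,2,4,8,7,9,1,3$ & $R_2$ & $F_1$ & $R_1$ & $F_2$
\end{tabular}
\end{center}

\paragraph*{Analysis.}
Fix a digit $\omega$. Every chord joins two sibling pockets, an earlier one $P$ and a later
one $Q$. Direct it from $P$ to $Q$ if $\omega\in\lambda(P)$, and from $Q$ to $P$ otherwise.
These directions are uniform, so by Lemma~\ref{lem:acyclic} the set $S_\omega$ of selected
hinges is acyclic.

It remains to count the digits that select a given hinge. Let $J$, $e$ and $f$ be as in
Lemma~\ref{lem:pockets}(b), and rename the digits by the permutation in $(\ast)$ for $J$.
Let $K$ be the child of $J$ that contains the tip of $f$. It is the earlier of the two
children joined by $f$, so $f$ points toward its tip exactly when $\omega\notin\lambda(K)$.

Suppose that $e$ is a forward exit of $J$. Then $e$ points toward its tip exactly when
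$\omega\in\lambda(J)=0123$. The child $K$ precedes the post of $e$, so it is a front child.
Its label is $F_1$, $F_2$ or $F_3$, each of which is disjoint from $0123$. So exactly four
digits select the hinge.

Suppose that $e$ is a backward exit, leading to $P\in N(J)$. Then $e$ points toward its tip
exactly when $\omega\notin\lambda(P)$. The apex end of $f$ follows a backward post, so by
Lemma~\ref{lem:pockets}(c) it lies in a rear child. Hence $K$ is a rear child or has a rear
neighbor, and $\lambda(K)$ is one of $F_1,F_2,R_1,R_2$. The possible intersections
$\lambda(P)\cap\lambda(K)$ are as follows.
\begin{center}
\begin{tabular}{c||cccc}
 & $4568$ & $4579$ & $0248$ & $0256$\\ \hline
$0145$ & $45$ & $45$ & $04$ & $05$\\
$2345$ & $45$ & $45$ & $24$ & $25$\\
$0467$ & $46$ & $47$ & $04$ & $06$
\end{tabular}
\end{center}
In every case $|\lambda(P)\cup\lambda(K)|=6$, so again exactly four digits select the hinge.
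Theorem~\ref{thm:upper} follows. \qed

\section{The Lower Bound}
\label{sec:lower}

In this section we show that the fraction $\frac25$ is optimal. Two hinges \defn{clash} if
each chord of one crosses the opposite-colored chord of the other, that is, if they form a
cycle of length two. A set of hinges is \defn{independent} if no two of them clash. Every
acyclic set is independent.

\begin{theorem}
\label{thm:lower}
For every $p>\frac25$ there is a hinge system in which no random independent set contains
every hinge with probability at least $p$.
\end{theorem}

Before the proof, we derive the lower bound of Theorem~\ref{thm:main}. Apply the minimax
theorem to the game in which one player names a hinge and the other an independent set.
It gives non-negative rational weights on the hinges such that every independent set has
less than a fraction $p$ of the total weight. Scale the weights to integers. Replace each
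hinge of weight $w$ by $w$ nearby copies, listing the tips of each color in the order
opposite to that of the apexes. The result is a hinge system in which copies of clashing
hinges clash. So each of its acyclic sets contains less than a fraction $p$ of its hinges.
By Lemma~\ref{lem:translate}(b), there is a conflict graph $H$ with $\ac(H)<p\,|V(H)|$.
Theorem~\ref{thm:BKUV}(ii) with $p=\frac25+\varepsilon$ gives
$\Delta_n\ge(\frac85-\varepsilon)n-c$.

\subsection{Ports and their extensions}

The roles of red and blue alternate during the construction, so we call one color
\defn{solid} and the other \defn{dashed}. We write $u$ both for a hinge and for its apex,
and $u^s$ and $u^d$ for its solid and dashed tips. A \defn{port} of size $M$ is a sequence
of hinges $a_1,c_1,\dots,a_M,c_M$, with a choice of which color is solid, such that:
\begin{enumerate}[label=(P\arabic*),nosep]
\item some open arc of the circle, the \defn{mouth}, contains the tips
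$a_1^s,c_1^s,\dots,a_M^s,c_M^s$ in this order (in one of the two directions), and no other
point of the system;
\item for $j<k$, the dashed chord of $c_j$ crosses the solid chord of $a_k$;
\item for each $k$, the points $a_k^d$ and $c_k^s$ lie on the same side of the solid chord
of $a_k$.
\end{enumerate}
Ports of every size exist. For example, the cyclic order
\begin{equation}
\label{eq:start}
c_M^s\,a_M^s\cdots c_1^s\,a_1^s\quad a_1\,a_1^d\,c_1\cdots a_M\,a_M^d\,c_M\quad
c_M^d\cdots c_1^d
\end{equation}
defines a hinge system that forms a port.

\paragraph*{Construction.}
Let $m,D\ge1$, and consider a port of size $M=m+m^2+\dots+m^D$. Take the complete $m$-ary
tree of depth $D$, and number its non-root nodes $1,\dots,M$ in postorder. Thus every node
comes after its proper descendants. To \defn{extend} the port, we add five hinges
$A_k,X_k,Y_k,B_k,C_k$ for each $k=1,\dots,M$.

We specify the new points by words. For a node $k$ with children $k_1,\dots,k_m$, in order,
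let
\[
P_k=C_{k_m}^d\,A_{k_m}^d\cdots C_{k_1}^d\,A_{k_1}^d
\qquad\text{and}\qquad
V_k=P_k\,W_{k_1}\cdots W_{k_m}.
\]
For a leaf $k$, let $V_k$ be empty. For every non-root node $k$, let
\[
W_k=\underbrace{X_k^s\;A_k\;Y_k\;B_k^d\;X_k^d\;Y_k^s\;A_k^s\;X_k}_{Q_k}\;\;V_k\;\;
a_k^s\;B_k\;Y_k^d\;C_k\;c_k^s .
\]
See Figure~\ref{fig:word}. The word $V_{\mathrm{root}}$ contains the old tips in the order
given in (P1). We insert its other points into the mouth in the order of this word.

Only the tips $B_k^s$ and $C_k^s$ remain. We put them immediately next to the apex $a_k$,
on the side of the solid chord of $a_k$ that contains $c_k^s$, with $B_k^s$ nearer to
$a_k$. The solid chords of $a_k$, $B_k$ and $C_k$ then run side by side.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.86cm,every node/.style={inner sep=2pt,font=\small}]
\node (Cd) at (0,0) {$C^d$};  \node (Ad) at (1,0) {$A^d$};  \node at (2,0) {$\cdots$};
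\node (Xs) at (3,0) {$X^s$};  \node (A) at (4,0) {$A$};     \node (Y) at (5,0) {$Y$};
\node (Bd) at (6,0) {$B^d$};  \node (Xd) at (7,0) {$X^d$};  \node (Ys) at (8,0) {$Y^s$};
\node (As) at (9,0) {$A^s$};  \node (X) at (10,0) {$X$};    \node at (11,0) {$V$};
\node (olda) at (12,0) {$a^s$}; \node (B) at (13,0) {$B$};  \node (Yd) at (14,0) {$Y^d$};
\node (C) at (15,0) {$C$};    \node (oldc) at (16,0) {$c^s$};
\draw (Xs.north) to[bend left=40] (X.north);
\draw (A.north) to[bend left=40] (As.north);
\draw (Y.north) to[bend left=40] (Ys.north);
\foreach \v in {olda,B,C,oldc} \draw (\v.north) -- ++(0,1.2);
\draw[dashed] (Xd.south) to[bend right=30] (X.south);
\draw[dashed] (Bd.south) to[bend right=30] (B.south);
\draw[dashed] (Y.south) to[bend right=30] (Yd.south);
\draw[dashed] (Ad.south) to[bend right=30] (A.south);
\draw[dashed] (Cd.south) to[bend right=32] (C.south);
\end{tikzpicture}
\caption{The word $W_k$, with subscripts omitted, and the two tips $C_k^d,A_k^d$ in the
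word $P$ of the parent of $k$. Solid chords are drawn above the line and dashed chords
below it. The four vertical segments are solid chords that leave the mouth.}
\label{fig:word}
\end{figure}

\begin{lemma}
\label{lem:extend}
The extension is a hinge system with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item For each $k$, the pairs $A_kX_k$, $X_kY_k$ and $Y_kB_k$ clash.
\item Both $B_k$ and $C_k$ clash with $a_k$, and with $c_j$ for every proper descendant
$j$ of $k$.
\item For each non-leaf node with children $k_1,\dots,k_m$, the sequence
$A_{k_1},C_{k_1},\dots,A_{k_m},C_{k_m}$ is a port of size $m$, with the roles of solid and
dashed exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $<$ for the order in $V_{\mathrm{root}}$, and omit the subscript $k$ where
possible.

The solid chords of $X,A,Y$ are nested within $Q_k$, which contains no other solid
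endpoint. The solid chords of $B$ and $C$ run beside that of $a_k$. So no two solid chords
cross. All new dashed chords lie within the mouth, which contains no endpoint of an old
dashed chord. For the children of one node, the dashed chords of
$A_{k_1},C_{k_1},\dots,A_{k_m},C_{k_m}$ are nested. The dashed chords of $Y_k,B_k,X_k$ are
nested and lie between $A_k$ and $C_k$. The dashed chords of the proper descendants of $k$
lie within $V_k$, which contains no other dashed endpoint. So no two dashed chords cross.

(a) The required crossings are shown by the following alternations:
\[
\begin{array}{lll}
A,X: & A<X^d<A^s<X, & A^d<X^s<A<X;\\
X,Y: & Y<X^d<Y^s<X, & X^s<Y<X<Y^d;\\
Y,B: & Y<B^d<Y^s<B, & Y<B<Y^d\text{ and $B^s$ is outside the mouth.}
\end{array}
\]

(b) The dashed chords of $B$ and $C$ pass over $V_k$ and $a_k^s$. So they pass over the
tips $c_j^s$ and $a_k^s$, whose apexes are outside the mouth, and they cross the solid
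chords of $c_j$ and $a_k$. The solid chords of $B$ and $C$ run beside the solid chord of
$a_k$. They cross the dashed chord of $c_j$ by (P2), since $j<k$, and the dashed chord of
$a_k$ by (P3).

(c) The word $P$ of the node, read backward, gives (P1). For $j<l$ we have
$A_{k_l}^d<C_{k_j}<A_{k_l}$, while $C_{k_j}^s$ is outside the old mouth. This gives (P2).
Finally, $C^d<A^d<A<A^s$ gives (P3).
\end{proof}

The new ports share no hinges, and their mouths can be chosen disjoint. An extension
inserts points only in the mouth of its port and immediately next to apexes of that port.
So if several ports have disjoint mouths and share no hinges, extending one leaves the
others intact.

\subsection{The gain from one extension}

Let $S$ be a random independent set that contains each hinge with probability at least $p$.
Write $[u]$ for the event $u\in S$. Clashing hinges have disjoint events. A port is
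\defn{$\beta$-heavy} if $\Pr\bigl([a_k]\cup[c_k]\bigr)\ge\beta$ for every $k$.

\begin{lemma}
\label{lem:gain}
Suppose that the system contains a $\beta$-heavy port together with its extension. Then
one of the ports in Lemma~\ref{lem:extend}(c) is $(\beta+5p-2-1/D)$-heavy.
\end{lemma}

\begin{proof}
For a node $k$, let $U_k$ be the union of the events $[c_j]$ over all proper descendants
$j$ of $k$. Call a non-root node $k$ \defn{good} if $\Pr([c_k]\setminus U_k)\le1/D$. If a
child $k$ of a node $l$ is not good, then
\[
\Pr(U_l)\ge\Pr(U_k\cup[c_k])>\Pr(U_k)+1/D .
\]
If every non-leaf node had such a child, then following these children for $D$ steps from
the root would give $\Pr(U_{\mathrm{root}})>1$. So some non-leaf node has only good
children. We show that its port is as claimed.

Let $k$ be one of these children, and let $Z=[a_k]\cup U_k$. Since $k$ is good,
$\Pr(Z)\ge\beta-1/D$. By Lemma~\ref{lem:extend}(b), both $[B_k]$ and $[C_k]$ are disjoint
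from $Z$. Hence
\[
\Pr([B_k]\cap[C_k])\ge2p-(1-\Pr(Z))\ge 2p-1+\beta-1/D .
\]
By Lemma~\ref{lem:extend}(a), the events $[A_k]\cap[B_k]$, $[X_k]$ and $[Y_k]$ are pairwise
disjoint. Hence
\[
\Pr([A_k]\cap[B_k])\le1-2p .
\]
The event $[A_k]\cup[C_k]$ contains both $[A_k]$ and $([B_k]\cap[C_k])\setminus[A_k]$, so
\begin{align*}
\Pr([A_k]\cup[C_k])
&\ge\Pr([A_k])+\Pr([B_k]\cap[C_k])-\Pr([A_k]\cap[B_k])\\
&\ge p+(2p-1+\beta-1/D)-(1-2p)\\
&=\beta+5p-2-1/D.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose an integer $D$ with $5p-2\ge2/D$. Set $m_{D+1}=1$, and
$m_{r-1}=m_r+m_r^2+\dots+m_r^D$ for $r=D+1,\dots,1$. In round $0$, take the
port~\eqref{eq:start} of size $m_0$. In round $r=1,\dots,D+1$, extend every port created in
round $r-1$, using the parameters $m_r$ and $D$.

Suppose that a random independent set of the final system contains every hinge with
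probability at least $p$. The port of round $0$ is $0$-heavy. By Lemma~\ref{lem:gain} and
induction, some port of round $r$ is $(r/D)$-heavy. For $r=D+1$ this gives an event of
probability greater than $1$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and Open Questions}

The diameter for convex position is now known up to lower-order terms. The following
questions remain.

\begin{enumerate}
\item How large is $\frac85n-\Delta_n$? We have shown only that it is $o(n)$, and the
examples in Section~\ref{sec:lower} grow very quickly as $\varepsilon\to0$. Is it bounded?

\item For points in general position, the worst-case diameter lies between
$(\frac85-o(1))n$ and $2n-4$. Does some point set have a larger leading term than convex
position?

\item In terms of $d=|T_I\setminus T_F|$, the best constant for convex position lies
between $\frac53$ and $1.96$~\cite{BDPW}. What is its value?

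\item Our lower bound also holds for every restricted kind of flip. For compatible flips
and for rotations in convex position, the known upper bounds have leading terms $\frac53n$
and $\frac74n$~\cite{ADV}. Can either be reduced to $\frac85n$?
\end{enumerate}

\end{document}
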